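# A short proof of Baird's theorem on commuting tuples in a compact Lie group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baird computed the cohomology of the identity component of $\mathrm{Hom}(\mathbb Z^n,G)$, for $G$ a compact connected Lie group, as the Weyl invariants in $H^*(G/T\times T^n)$. His proof imports the Schubert cell decomposition of $G/T$ and a consequence of the classification of commuting tuples. We prove the full theorem without either. The first is replaced by applying the theorem inductively to a sphere in the Lie algebra. The second is replaced by the observation that a commuting tuple commutes with its nearest point on any sufficiently close conjugacy orbit.

## 1. Introduction

Let $G$ be a compact connected Lie group, $T$ a maximal torus, $N$ its normalizer, and $W=N/T$. Fix a field $F$ in which $|W|$ is invertible. As in [Ba], $H^*$ denotes sheaf (equivalently, Čech) cohomology with coefficients in $F$. A space is *acyclic* if it has the cohomology of a point.

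Following Baird, call a map $\phi:E\to X$ a *cohomological principal $N$-bundle* if:

- $E\to E/N$ is a principal $N$-bundle;
- $\phi$ is a closed $N$-invariant surjection;
- every fibre of the induced map $E/N\to X$ is acyclic.

Let $C=\mathrm{Hom}(\mathbb Z^n,G)\subset G^n$ be the space of commuting $n$-tuples, with $G$ acting by conjugation. Let $R$ be the connected component of $(1,\dots,1)$. We prove Baird's main theorem and the general theorem behind it.

**Theorem A** ([Ba, Theorem 4.3]). *The conjugation map $G\times T^n\to R$ is a cohomological principal $N$-bundle. It induces a ring isomorphism*
$$H^*(R)\cong H^*(G/T\times T^n)^W.$$

**Theorem B** ([Ba, Theorem 3.3]). *Let $X$ be a paracompact Hausdorff $G$-space in which every stabilizer $G_x$ contains a maximal torus of $G$. Then $\phi:G\times X^T\to X$, $(g,x)\mapsto gx$, is a cohomological principal $N$-bundle. It induces a ring isomorphism*
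$$H^*(X)\cong H^*(G/T\times X^T)^W.$$

In both statements $a\in N$ acts by $(g,x)\cdot a=(ga,a^{-1}x)$.

### The best previous proof

The simplest proof I know of is Baird's. Later accounts repeat it or quote it [AG, CS, GPS, KT, GH]. Using the Vietoris–Begle theorem and the transfer, Baird reduces the theorems to two facts.

**(I)** The space $G/N$ is acyclic.

**(II)** The entries of every tuple in $R$ lie in a common maximal torus.

These facts are the substance of Theorem A, and no proof can avoid establishing them. Indeed, $G/N$ is the fibre over $(1,\dots,1)$, and (II) is the assertion of surjectivity.

Baird proves (I) by an Euler characteristic count, using the decomposition of $G/T$ into $|W|$ even-dimensional Schubert cells [Ba, Proposition A.4]. That decomposition comes from the Bruhat decomposition or from Morse theory [Bt, Re]. In characteristic zero, the vanishing of the odd cohomology of $G/T$ also follows from a spectral sequence induction of Leray and Borel [Bo].

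Baird takes (II) from the classification of the components of $C$ by Borel–Friedman–Morgan and Kac–Smilga [BFM, KS]; see [Ba, Lemma 4.2].

### What is new

The theorems are Baird's, and so is the reduction to (I) and (II), which is reproved in §3. The contribution is a complete proof in which both imported theories disappear.

**For (I), the reduction supplies its own input (§4).** Applied by induction to a sphere in the Lie algebra, it embeds $H^*(G/N)$ in the cohomology of that sphere. Either the sphere has larger dimension than $G/N$, which finishes the proof, or $G/N$ is an even-dimensional real projective space. We never compute the cohomology of $G/T$.

**For (II), one nearest-point argument suffices (§5).** It needs no information about the other components of $C$.

The proof therefore uses no root systems, complexification, cell decompositions, Morse theory, Euler characteristics or classification. Of the four textbook results listed in §2, the first three are also used by Baird. The fourth is the tubular neighbourhood theorem.

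Some of the ideas have precedents. Induction over centralizers is classical [Bo]. The nearest-point device is the one behind the slice theorem, so its use for (II) may be familiar to experts. Gritschacher and Hone [GH, §6], following [AGG], apply Vietoris–Begle to the unit sphere of a commuting variety in a Lie algebra, but they take (I) as known and use it to study torsion. I have not seen the sphere used to prove (I).

## 2. Textbook results used

**(T) Maximal tori** [BtD, IV.1–2]. In a compact connected Lie group, every torus is conjugate to a subgroup of any given maximal torus. A maximal torus is its own centralizer and has finite index in its normalizer.

**(V) Vietoris–Begle** [Sp, Theorem 6.9.15]. A closed continuous surjection between paracompact Hausdorff spaces, with acyclic fibres, induces an isomorphism on $H^*$.

**(Tr) Transfer** [Br, II.19]. Let $Y\to Y/\Gamma$ be a finite regular covering of paracompact Hausdorff spaces, with $|\Gamma|$ invertible in $F$. Then pullback is an isomorphism $H^*(Y/\Gamma)\cong H^*(Y)^\Gamma$.

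**(Tu) Tubular neighbourhoods** [L, Chapters 5–6]. Let $O$ be a compact submanifold without boundary of a closed Riemannian manifold. There is $\varepsilon>0$ such that every point within distance $\varepsilon$ of $O$ has a unique nearest point on $O$. This nearest point depends continuously on the given point.

## 3. Reduction to the space of maximal tori

By (T), the map $gN\mapsto gTg^{-1}$ identifies $G/N$ with the set of maximal tori of $G$. Write $\mathcal T(G)$ for this closed connected manifold. For $X$ as in Theorem B, put
$$\widetilde X=\{(S,x)\in\mathcal T(G)\times X:\ S\subset G_x\},$$
with projections $p:\widetilde X\to X$ and $q:\widetilde X\to\mathcal T(G)$.

The identity component $G_x^0$ contains a maximal torus $S$ of $G$. Its Weyl group is therefore a subgroup of $N_G(S)/S\cong W$. In particular,

$$\text{the order of the Weyl group of } G_x^0 \text{ is invertible in } F. \tag{1}$$

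**Lemma 1.** *Suppose that $\mathcal T(G_x^0)$ is acyclic for every $x\in X$. Then $p^*:H^*(X)\to H^*(\widetilde X)$ is an isomorphism, and Theorem B holds for $X$.*

*Proof.* The homeomorphism $(g,x)\mapsto(g,gx)$ of $G\times X$ carries the closed subset $G\times X^T$ onto the preimage of $\widetilde X$ under the principal $N$-bundle
$$G\times X\to G/N\times X.$$
It turns the $N$-action into right multiplication on $G$, and it turns $\phi$ into the projection to $X$.

Hence $G\times X^T\to\widetilde X$ is a principal $N$-bundle, $\phi$ induces $p$, and $G/T\times X^T\to\widetilde X$ is a regular covering with group $W$. Also $\widetilde X$ is closed in $G/N\times X$. Since $G$ is compact, all these spaces are paracompact Hausdorff, and the projections $\phi$ and $p$ are closed.

The fibre $p^{-1}(x)$ is the set of maximal tori of $G$ that lie in $G_x^0$. It is nonempty by hypothesis. By (T) it is a single $G_x^0$-orbit, namely $\mathcal T(G_x^0)$, so it is acyclic. Thus $\phi$ is a cohomological principal $N$-bundle. Finally, (V) and (Tr) give ring isomorphisms
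$$H^*(X)\cong H^*(\widetilde X)\cong H^*(G/T\times X^T)^W. \qquad\blacksquare$$

## 4. The space of maximal tori is acyclic

**Lemma 2.** *If $|W|$ is invertible in $F$, then $\mathcal T(G)$ is acyclic.*

*Proof.* We use induction on $\dim G$. If $G$ is abelian, then $\mathcal T(G)$ is a point.

Otherwise, give the Lie algebra $\mathfrak g$ an invariant inner product. Write $\mathfrak g=\mathfrak z\oplus V$, where $\mathfrak z$ is the subspace fixed by the adjoint action and $V=\mathfrak z^\perp\neq0$. Let $\Sigma$ be the unit sphere of $V$.

Each $v\in\Sigma$ lies in the Lie algebra of a maximal torus, because the closure of $\exp(\mathbb Rv)$ is a torus. That maximal torus fixes $v$. The connected group $G$ does not fix $v$, so $\dim G_v^0<\dim G$. By (1) and the induction hypothesis, Lemma 1 applies to $X=\Sigma$ and gives
$$H^*(\widetilde\Sigma)\cong H^*(\Sigma).$$

By conjugacy we may choose $v\in\Sigma\cap\mathfrak t$, where $\mathfrak t$ is the Lie algebra of $T$. The covering $G/T\to\mathcal T(G)$ then factors as
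$$G/T\longrightarrow\widetilde\Sigma\xrightarrow{\ q\ }\mathcal T(G),\qquad gT\longmapsto(gTg^{-1},\mathrm{Ad}_g v).$$
The covering induces an injection on cohomology by (Tr), so $q$ does too. We obtain a degree-preserving injection
$$H^*(\mathcal T(G))\hookrightarrow H^*(\Sigma). \tag{2}$$

Put $d=\dim\mathcal T(G)=\dim\mathfrak g-\dim\mathfrak t$. Since $\mathfrak z\oplus\mathbb Rv\subset\mathfrak t$, we have $0<d\le\dim\Sigma$.

*Case $d<\dim\Sigma$.* By (2), $H^k(\mathcal T(G))=0$ for $1\le k\le d$. As $\mathcal T(G)$ is a connected $d$-manifold, it is acyclic.

*Case $d=\dim\Sigma$.* Now $\mathfrak t=\mathfrak z\oplus\mathbb Rv$. So the Lie algebra of each maximal torus meets $V$ in a line, and this line determines the torus. Every line in $V$ occurs, as noted above. Thus $gN\mapsto\mathbb R\,\mathrm{Ad}_g v$ is a homeomorphism
$$\mathcal T(G)\cong\mathbb P(V)=\mathbb{RP}^d.$$
The number $d$ is even, because $T$ has no nonzero fixed vector in $\mathfrak t^\perp$, and every nontrivial irreducible real representation of a torus has dimension $2$. The $|W|$-sheeted covering $G/T\to\mathbb{RP}^d$ factors through the connected double covering $\Sigma\to\mathbb{RP}^d$, via $gT\mapsto\mathrm{Ad}_g v$. Hence $|W|$ is even and $2$ is invertible in $F$. An even-dimensional real projective space is acyclic over such a field. $\blacksquare$

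**Proof of Theorem B.** By (1) and Lemma 2, every $\mathcal T(G_x^0)$ is acyclic. Apply Lemma 1. $\blacksquare$

## 5. The identity component

Call a tuple *toral* if its entries lie in a common maximal torus.

**Lemma 3.** *$R$ is the set of toral tuples.*

*Proof.* The toral tuples are the image of $G\times T^n$ under conjugation. They therefore form a compact connected subset of $C$ containing $(1,\dots,1)$. It suffices to show that this subset is open in $C$.

Give $G$ a bi-invariant Riemannian metric and $G^n$ the product metric. Let $B\subset\mathfrak g$ be an open ball about $0$ that $\exp$ maps diffeomorphically onto a neighbourhood of $1$. Since $B$ is invariant and $\exp$ is equivariant,

$$\text{for }\xi\in B,\text{ anything commuting with }\exp\xi\text{ commutes with all of }\exp(\mathbb R\xi). \tag{3}$$

Let $O\subset G^n$ be the orbit of a toral tuple. Choose $\varepsilon$ as in (Tu), and so small that the $\varepsilon$-ball about $1\in G$ lies in $\exp B$. Let $y\in C$ be within distance $\varepsilon$ of $O$, and let $x\in O$ be its nearest point. We show that $y$ is toral.

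Conjugation by an entry $y_j$ is an isometry of $G^n$ that preserves $O$ and fixes $y$. By uniqueness of the nearest point, it fixes $x$. So the $2n$ elements $x_i,y_j$ commute pairwise.

Write $y_i=x_i\exp\xi_i$ with $\xi_i\in B$, and put $L_i=\exp(\mathbb R\xi_i)$. By (3), $L_i$ commutes with every $x_j$ and every $\exp\xi_j$. By (3) again, it commutes with every $L_j$. The closure of $L_1\cdots L_n$ is therefore a torus $A\subset G_x^0$.

Since $x$ is toral, some maximal torus $S$ of $G$ contains all the $x_i$. It is also a maximal torus of $G_x^0$. By (T), some $G_x^0$-conjugate $S'$ of $S$ contains $A$. Conjugation by $G_x^0$ fixes each $x_i$, so $S'$ still contains the $x_i$. Hence $S'$ contains every $y_i=x_i\exp\xi_i$. $\blacksquare$

**Proof of Theorem A.** By Lemma 3, every point of the compact Hausdorff $G$-space $R$ is fixed by a maximal torus. Since $T$ is its own centralizer, $R^T=T^n$. Apply Theorem B. $\blacksquare$

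## 6. Two complements

Neither of the following is needed for the proof above.

**Singular cohomology.** Theorem A also holds in singular cohomology, and no triangulation of $R$ is needed to see this.

In the proof of Lemma 3, the tuples $(x_i\exp t\xi_i)_i$, for $0\le t\le1$, have all their entries in $S'$, so they lie in $R$. They depend continuously on $(y,t)$. They deform a neighbourhood of $O$ in $R$ into the manifold $O$, keeping $O$ fixed.

Given a neighbourhood $U\subset R$ of a point of $O$, a sufficiently small neighbourhood of that point is thus deformed, within $U$, into a coordinate ball of $O\cap U$. So $R$ is locally contractible, and its Čech and singular cohomology agree [Sp, §6.9].

**Equivariant cohomology.** The formula $H_G^*(R)\cong H_T^*(T^n)^W$ of [Ba, Corollary 4.4] follows in the same way, over $F$.

Let $E$ be a compact free $G$-manifold. The map $E\times_G\widetilde R\to E\times_G R$ has the same acyclic fibres as $p$. Its source is $E\times_N T^n$, which has the regular $W$-covering $E\times_T T^n$. By (V) and (Tr),
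$$H^*(E\times_G R)\cong H^*(E\times_T T^n)^W.$$
Taking $E$ to be a sufficiently highly connected Stiefel manifold gives the formula in any given degree.

## References

[AG] A. Adem and J. M. Gómez, *On the structure of spaces of commuting elements in compact Lie groups*, arXiv:1203.5439.

[AGG] A. Adem, J. M. Gómez and S. Gritschacher, *A stable splitting for spaces of commuting elements in unitary groups*, J. London Math. Soc. 111 (2025), e70084.

[Ba] T. J. Baird, *Cohomology of the space of commuting $n$-tuples in a compact Lie group*, Algebr. Geom. Topol. 7 (2007), 737–754; arXiv:math/0610761.

[Bo] A. Borel, *Sur la cohomologie des espaces fibrés principaux et des espaces homogènes de groupes de Lie compacts*, Ann. of Math. 57 (1953), 115–207.

[BFM] A. Borel, R. Friedman and J. W. Morgan, *Almost commuting elements in compact Lie groups*, Mem. Amer. Math. Soc. 157 (2002), no. 747.

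[Bt] R. Bott, *An application of the Morse theory to the topology of Lie-groups*, Bull. Soc. Math. France 84 (1956), 251–281.

[Br] G. E. Bredon, *Sheaf Theory*, 2nd ed., Springer, 1997.

[BtD] T. Bröcker and T. tom Dieck, *Representations of Compact Lie Groups*, Springer, 1985.

[CS] F. R. Cohen and M. Stafa, *On spaces of commuting elements in Lie groups*, arXiv:1402.6309.

[GH] S. Gritschacher and C. Hone, *Torsion primes for spaces of commuting elements in Lie groups*, arXiv:2608.21191.

[GPS] J. M. Gómez, A. Pettet and J. Souto, *On the fundamental group of $\mathrm{Hom}(\mathbb Z^k,G)$*, arXiv:1006.3055.

[KS] V. G. Kac and A. V. Smilga, *Vacuum structure in supersymmetric Yang–Mills theories with any gauge group*, arXiv:hep-th/9902029.

[KT] D. Kishimoto and M. Takeda, *Torsion in the space of commuting elements in a Lie group*, arXiv:2103.11662.

[L] J. M. Lee, *Introduction to Riemannian Manifolds*, 2nd ed., Springer, 2018.

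[Re] M. Reeder, *On the cohomology of compact Lie groups*, Enseign. Math. 41 (1995), 181–200.

[Sp] E. H. Spanier, *Algebraic Topology*, McGraw-Hill, 1966.
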